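\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[numbers]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\Gau}{\mathfrak{G}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{\mathsf{poly}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
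\newcommand{\normp}[1]{\norm{#1}_p}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Near-optimal Active Regression of Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Active regression asks to fit a model to a known matrix $A\in\R^{n\times d}$ and an arbitrary label vector $b$, in the $\ell_p$-norm, while reading few entries of $b$. For a single neuron, $\tilde\Theta(d^{1\vee\frac p2}/\eps^{2\vee p})$ queries are known to be necessary and sufficient for a $(1+\eps)$-approximation, up to an unavoidable additive term in the norm of the neuron. We show that, for every $p\ge1$, the same number of non-adaptive queries suffices for ReLU networks of any width and any depth, with all layers trained and the path norm in the additive term. This is optimal up to logarithmic factors, even for adaptive algorithms that may output any vector. If each neuron may also learn its own Lipschitz activation, depth $D$ costs an extra factor of $\tilde O(D^3\log n)$. The dependence on $\log n$ is shown to be necessary already for one neuron, which answers a question of In, Li, Tai and Wu.
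\end{abstract}

\section{Introduction}

In active regression the data points, given as the rows of $A\in\R^{n\times d}$, are free, while each of the labels $b_1,\dots,b_n$ has to be paid for. Nothing is assumed about $A$ or $b$. For linear models the problem is well understood. A $(1+\eps)$-approximate solution of $\min_x\normp{Ax-b}$ can be found with $O(d/\eps)$ queries when $p=2$~\citep{CP19}, $\tilde O(d/\eps^2)$ when $p=1$~\citep{PPP21}, $\tilde O(d/\eps)$ when $1<p<2$, and $\tilde O(d^{p/2}/\eps^{p-1})$ when $p>2$~\citep{MMWY22,Yas24}.

A recent line of work aims at a similar theory for neural networks, and has so far treated one neuron $f(Ax)$, where $f$ is $L$-Lipschitz and acts entrywise. Gajjar, Musco and Hegde~\citep{GMH23} showed that a purely multiplicative guarantee takes $2^{\Omega(d)}$ queries, even for the ReLU. After constant-factor approximations with an additive term~\citep{GMH23,HLST24,GTX24}, Li and Tai~\citep{LT25} obtained
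\begin{equation}\label{eq:single}
\normp{f(A\hat x)-b}^p\le(1+\eps)\normp{f(Ax^*)-b}^p+\eps L^p\normp{Ax^*}^p,
\end{equation}
where $x^*$ is an optimal solution, from $\tilde O(d^{1\vee\frac p2}/\eps^{2\vee p})$ queries. They proved this tight for $p\le2$. In, Li, Tai and Wu~\citep{ILTW26} proved it tight for $p>2$. They also handled an unknown $f$ at the price of a $\poly\log n$ factor, and asked whether the dependence on $n$ can be removed.

These results train only the last neuron of a network. Gajjar et al.~\citep{GTX24} describe this as a first step towards networks, and leave open already the case of a sum $\sum_jf_j(Ax_j)$. Query algorithms for such sums are known under Gaussian data~\citep{DKKTZ24}, but here $A$ is arbitrary. In this paper we treat networks of unrestricted size.

\subsection{Problem Definition}

Let $\lip_L$ be the set of $L$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. \emph{Networks} over $A$, and their \emph{path norms} $\kappa$, are generated by three rules. We use the same letter for a network and for the vector in $\R^n$ that it outputs.
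\begin{itemize}
\item An \emph{input} $Ax$, where $x\in\R^d$, is a network with $\kappa=\normp{Ax}$.
\item A finite linear combination $\sum_jc_jh_j$ of networks is a network with $\kappa=\sum_j|c_j|\kappa(h_j)$.
\item If $h$ is a network and $f\in\lip_L$, then $f(h)$ is a network with $\kappa=L\kappa(h)$.
\end{itemize}
The \emph{depth} is the largest number of nested uses of the third rule. In a \emph{ReLU network}, every $f$ is $t\mapsto t_+=t\vee0$, with $L=1$. Skip connections and leaky ReLUs are included, and biases are obtained by giving $A$ an all-one column.

This $\kappa$ is the usual $\ell_1$ path norm~\citep{NTS15}, with the first layer measured on the data. For the layered ReLU network with weight matrices $W_0,\dots,W_D$ and $p=2$, it is at most $\norm{AW_0}_F\norm{W_1}_F\cdots\norm{W_D}_F$.

We are given $A$, a family $\cF$ of networks that contains the input $0$, and query access to $b$. The goal is to find $\hat h\in\cF$ such that
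\begin{equation}\label{eq:goal}
\normp{\hat h-b}^p\le(1+\eps)\normp{h-b}^p+\eps\,\kappa(h)^p\qquad\text{for all }h\in\cF.
\end{equation}
For $\cF=\{f(Ax):x\in\R^d\}$ this implies \eqref{eq:single}. The question is the following.
\begin{quote}
\emph{How many more labels does a network need than a single neuron?}
\end{quote}
As in the earlier work, we count queries only, and assume an oracle that solves the regularized problem on the sampled rows.

\subsection{Our Results}

Our main result is that, up to logarithmic factors, ReLU networks need no more labels at all. Throughout, $p\ge1$ is fixed and hidden constants depend only on $p$.

\begin{theorem}\label{thm:relu}
Let $A\in\R^{n\times d}$, $\eps\in(0,\frac12)$, and let $\cF$ be any family of ReLU networks, for instance all of them. There is a randomized algorithm which, for every $b\in\R^n$, makes
\[
O\big(d^{1\vee\frac p2}/\eps^{2\vee p}\cdot\poly\log(d/\eps)\big)
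\]
non-adaptive queries and returns $\hat h\in\cF$ satisfying \eqref{eq:goal} with probability at least $0.9$.
\end{theorem}

The bound involves neither $n$, nor the width, nor the depth. Next we allow every neuron to have its own unknown activation.

\begin{theorem}\label{thm:lip}
The same holds for any family of networks of depth at most $D$ with arbitrary Lipschitz activations, with
\[
O\big(D^3\log n\cdot d^{1\vee\frac p2}/\eps^{2\vee p}\cdot\poly\log(dD\log n/\eps)\big)
\]
non-adaptive queries.
\end{theorem}

The case $D=1$ covers the sums $\sum_jf_j(Ax_j)$ of \citep{GTX24}, with any number of terms and unknown $f_j$. With one term, it lowers the dependence on $n$ in \citep{GTX24,ILTW26} to $\log n\cdot\poly\log\log n$. Both theorems follow from a general statement about classes of predictors, Theorem~\ref{thm:general}.

The lower bounds in \citep{LT25,ILTW26} force the output to be a single neuron. The outputs of all networks of bounded path norm form a convex set, so one might hope for the better $\eps$-dependence of linear regression. We rule this out.

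\begin{theorem}\label{thm:lower}
Suppose that $\eps>0$ is sufficiently small and $d\ge C\log(d/\eps)$. There is a matrix $A$ with $d$ columns such that the following holds. Any adaptive randomized algorithm which, for every $b$, outputs with probability at least $4/5$ a vector $\hat h\in\R^n$ satisfying \eqref{eq:goal} for the family of ReLU networks of depth at most $2$ must make $\Omega\big(d^{1\vee\frac p2}/(\eps^{2\vee p}\log^{5\vee\frac p2}(d/\eps))\big)$ queries.
\end{theorem}

Finally, the answer to the question of \citep{ILTW26} is negative.

\begin{theorem}\label{thm:logn}
Suppose that $\eps\le3^{-p}/10$ and $n\ge Cd^{2\vee p}$. There is $A\in\R^{n\times d}$ such that any algorithm which, for every $b$, outputs with probability at least $4/5$ a vector satisfying \eqref{eq:goal} for $\cF=\{f(Ax):f\in\lip_1,\ x\in\R^d\}$ must make $\Omega(\log n)$ queries. If it is non-adaptive, it must make $\Omega(d\log n)$ queries when $p\le2$ and $\Omega((d/\log2d)^{p/2}\log n)$ queries when $p>2$.
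\end{theorem}

\section{Proof Overview}

\subsection{Upper Bound}

\paragraph{General Observations}
We keep the algorithm of \citep{GTX24,LT25}: sample $m$ rows by Lewis weights and minimize the sampled loss plus a regularizer, here a multiple of $\kappa^p$. The earlier analyses cover the column space of $A$ and transfer the cover through $f$. A network reads arbitrarily many vectors of the column space, so we need a different argument.

We use two properties that networks inherit from their inputs. After any reweighting of the rows, networks with $\kappa\le1$ have no larger $\ell_p$-norm than inputs with $\kappa\le1$ can have, and not much larger Rademacher complexity. Applying the contraction inequality directly to the loss is too wasteful. For $p=2$ it costs a Lipschitz constant of order $\sqrt d$ and leads to $d^2$ queries.

\paragraph{Bounding the Error}
The sampling error splits into a part that is linear in the network $g$, which the second property controls, and the part $\sum_j\xi_j\sgn(g_j)|g_j|^p$ with random signs $\xi_j$. Consider the coordinates where $|g_j|\approx\tau$. There are about $\tau^{-p}$ of them at most, and on them the $p$-th power has Lipschitz constant about $\tau^{p-1}$. If this set of coordinates were fixed, contraction would give the right bound. However, the set depends on $g$.

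\paragraph{Containers}
We show that all these sets are covered by a small number of \emph{containers}, each of size $O(\tau^{-p})$. By the first property and the subspace embedding theorem, a random subsample of $\tilde O(d^{1\vee\frac p2})$ rows has small intersection with every such set. Lemma~\ref{lem:container} shows that this alone produces the containers. A union bound over them finishes the proof, and no covering number of the class of networks is needed.

Containers come from extremal combinatorics~\citep{BMS15,ST15}; see \citep{CS24} for a different construction from random subsets. Our proof uses the rank argument behind Littlestone's standard optimal algorithm~\citep{Lit88}. For smooth losses, another way around the Lipschitz constant is the covering argument of \citep{SST10}.

\paragraph{Dependence on the Depth}
It remains to bound Rademacher complexities. The bounds for ReLU networks in \citep{GRS18,Sel24} lose a factor $\sqrt D$ in the worst case, so we prove the depth-free form that we need in Section~\ref{sec:depth}. For unknown activations we combine the scale-dependent discretization of $\lip_1$ from \citep{GTX24} with a chain rule in the spirit of \citep{Mau16}, tuned to lose only a factor $\sqrt{1+1/D}$ per layer.

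\subsection{Lower Bound}

For $1<p\le2$ we show that networks of depth $2$ and unit normalized path norm can fit random signs of amplitude $\sqrt\eps$ on $\tilde\Omega(d/\eps)$ points. Each sign is hidden in labels of bias about $\sqrt\eps$, and so costs $\Omega(1/\eps)$ queries. For $p=1$ we use $d$ points and bias about $\eps$. For $p>2$ we hide one nonzero label among nearly orthogonal rows, following \citep{ILTW26}. Repeating such rows at $\log n$ scales, on which a Lipschitz function can act independently, gives Theorem~\ref{thm:logn}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Let $p'$ be the conjugate exponent of $p$ and let $M=d^{1\vee\frac p2}$. The constants $C,c$ and those hidden in $\lesssim$ and $\asymp$ depend only on $p$. We write $v_W$ for the restriction of $v$ to the coordinates in $W$. The vectors $\xi$ and $\gamma$ have independent Rademacher and standard Gaussian entries, respectively. For a bounded set $K$ of vectors,
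\[
\Rad(K)=\E\sup_{g\in K}\inner\xi g,\qquad\Gau(K)=\E\sup_{g\in K}\inner\gamma g,\qquad\rad(K)=\sup_{g\in K}\norm g_2 .
\]
Recall that $\Rad(K)\le\sqrt{\pi/2}\,\Gau(K)$, and that $\rad(K)\le\sqrt{\pi/2}\,\Gau(K)$ when $K$ is symmetric.

\paragraph{Lewis Weights}
Only the column space of $A$ matters, and all our models vanish on zero rows. We therefore assume that $A$ has rank $d$ and no zero rows. Let $B=\{Ax:\normp{Ax}\le1\}$. The $\ell_p$-Lewis weights of $A$ are the numbers $w_i>0$ with
\[
w_i^{2/p}=a_i^\top\big(A^\top\diag(w)^{1-2/p}A\big)^{-1}a_i,
\]
where $a_i$ is the $i$-th row. They sum to $d$, so $\mu_i=w_i/d$ is a probability distribution; see \citep{CP15}. Put $\tilde z_i=\mu_i^{-1/p}z_i$. After a change of basis, the definition says that there are $u_1,\dots,u_n\in\R^d$ with
\begin{equation}\label{eq:lewis}
\norm{u_i}_2^2=d,\qquad\sum_i\mu_iu_iu_i^\top=I,
\end{equation}
such that every $z$ in the column space has the form $\tilde z_i=\inner{u_i}{y}$ for some $y\in\R^d$.

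Let $z\in B$, so that $\norm{\tilde z}_{L_p(\mu)}\le1$ and $\norm y_2=\norm{\tilde z}_{L_2(\mu)}$. If $p\ge2$, then $\norm y_2\le1$. If $p<2$, then $\norm{\tilde z}_\infty^2\le d\norm y_2^2\le d\norm{\tilde z}_\infty^{2-p}$. In both cases
\begin{equation}\label{eq:sup}
|\tilde z_i|^p\le M\qquad\text{for all }z\in B\text{ and }i\in[n].
\end{equation}

\paragraph{Subspace Embeddings}
We need only one side of the embedding theorem, with constant distortion and constant probability. Let $k=\lceil CM\log^3(2d)\rceil$ with $C$ sufficiently large.

\begin{lemma}[{\citep[Theorem 7.1]{CP15}, after \citep{BLM89,Tal90,Tal95}}]\label{lem:SE}
If $i_1,\dots,i_k$ are drawn independently from $\mu$, then with probability at least $2/3$ we have $\frac1k\sum_{j\le k}|\tilde z_{i_j}|^p\le2^p$ for all $z\in B$.
\end{lemma}

\paragraph{Comparison Inequalities}
We use the contraction inequality in the following form.

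\begin{lemma}[{\citep[Lemma 5]{MZ03}}]\label{lem:contraction}
Let $a,\phi_j,\phi_j'$ be real functions on a set $T$, with $a$ bounded above and the others bounded. If $|\phi_j(s)-\phi_j(t)|\le|\phi_j'(s)-\phi_j'(t)|$ for all $j,s,t$, then
\[
\E\sup_t\Big[a(t)+\sum_j\xi_j\phi_j(t)\Big]\le\E\sup_t\Big[a(t)+\sum_j\xi_j\phi'_j(t)\Big].
\]
\end{lemma}

The Sudakov--Fernique inequality states that $\E\sup X_t\le\E\sup X'_t$ for centered Gaussian processes with $\E(X_s-X_t)^2\le\E(X'_s-X'_t)^2$ for all $s,t$. The Efron--Stein inequality gives
\begin{equation}\label{eq:var}
\Var\Big(\sup_t\,[a(t)+\inner\xi{g_t}]\Big)\le2\sup_t\norm{g_t}_2^2 .
\end{equation}
See \citep{BLM13} for these facts, symmetrization and the bounded differences inequality.

\section{Upper Bound}\label{sec:upper}

\subsection{Algorithm}

\begin{algorithm}[h]
\caption{Active Regression over a Family $\cF$}\label{alg:main}
\begin{algorithmic}[1]
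\REQUIRE a matrix $A$, query access to $b$, a family $\cF$, an error parameter $\eps$, a sample size $m$
\STATE Compute the Lewis weights of $A$ and draw $i_1,\dots,i_m$ independently from $\mu$
\STATE Let $S\in\R^{m\times n}$ have $j$-th row $(m\mu_{i_j})^{-1/p}e_{i_j}^\top$, and query $b_{i_1},\dots,b_{i_m}$
\STATE $\lambda\gets\eps/42$
\STATE Return $\hat h\in\cF$ that minimizes $\normp{S(h-b)}^p+\lambda\kappa(h)^p$ up to a factor of $1+\lambda$
\end{algorithmic}
\end{algorithm}

The last step of Algorithm~\ref{alg:main} is well defined even when the infimum is not attained. If $Sb=0$, the zero network is a minimizer. Otherwise the infimum is positive, because $\normp h\le\kappa(h)$.

\subsection{General Statement}

A \emph{selection matrix} is a matrix with $n$ columns and at most one nonzero entry in each row.

\begin{definition}\label{def:control}
Let $\Gamma\ge1$. A symmetric convex set $\cK\subseteq\R^n$ is \emph{$\Gamma$-controlled by $A$} if, for every selection matrix $Q$,
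\[
\text{\upshape(C1)}\quad\sup_{g\in\cK}\normp{Qg}\le\sup_{z\in B}\normp{Qz},
\qquad\qquad
\text{\upshape(C2)}\quad\Rad(Q\cK)\le\sqrt\Gamma\,\Gau(QB).
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $\cK$ be $\Gamma$-controlled by $A$. Let $\cF$ be any family of vectors $h$ with costs $\kappa(h)\ge0$ such that $h\in\kappa(h)\cK$, containing $0$ at cost $0$. For $\eps\in(0,\frac12)$ and
\[
m=\big\lceil C\,\Gamma M\eps^{-(2\vee p)}\log^{4(2\vee p)}(\Gamma d/\eps)\big\rceil,
\]
the output of Algorithm~\ref{alg:main} satisfies \eqref{eq:goal} with probability at least $0.9$.
\end{theorem}

Since $|f(t)|\le L|t|$ for $f\in\lip_L$, induction on the three rules shows that every network satisfies
\begin{equation}\label{eq:dominate}
\norm{Qh}_q\le\kappa(h)\sup_{z\in B}\norm{Qz}_q\qquad\text{for all }q\ge1\text{ and all selection matrices }Q.
\end{equation}
Hence (C1) is automatic for networks with $\kappa\le1$. We verify (C2) in Sections~\ref{sec:depth} and~\ref{sec:unknown}.

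\subsection{Correctness}

For a fixed $r\in\R^n$, define
\[
\Err(g)=\big(\normp{g-r}^p-\normp r^p\big)-\big(\normp{S(g-r)}^p-\normp{Sr}^p\big),
\qquad\Delta=\Big(\frac{\Gamma M}m\Big)^{\frac1{2\vee p}}.
\]
The following concentration bound is proved in Section~\ref{sec:concen}.

\begin{lemma}\label{lem:concen}
If $\cK$ is $\Gamma$-controlled by $A$ and $m\ge k$, then
\[
\E\sup_{g\in\cK}\Err(g)\le\delta\,(1+\normp r^{p-1}),\qquad\text{where }\delta=C\Delta\log^3m .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By (C1), $\normp h\le\kappa(h)$ on $\cF$. If $b=0$, the algorithm returns $0$. Otherwise the infimum of $(1+\frac\eps2)\normp{h-b}^p+\frac\eps2\kappa(h)^p$ over $\cF$ is positive, and we fix $h^*$ that attains it up to a factor of $1+\frac\eps4$. Let $r=b-h^*$ and $\Phi=\normp r^p+\kappa(h^*)^p>0$. It suffices to show that
\begin{equation}\label{eq:suffices}
\normp{\hat h-b}^p\le\normp r^p+\tfrac\eps2\Phi .
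\end{equation}

By Markov's inequality, $\normp{Sr}^p\le20\normp r^p$ with probability at least $0.95$. In this case, comparing $\hat h$ with $h^*$ gives
\begin{equation}\label{eq:opt}
\normp{S(\hat h-b)}^p+\lambda\kappa(\hat h)^p\le(1+\lambda)\big(\normp{Sr}^p+\lambda\kappa(h^*)^p\big)\le\normp{Sr}^p+20\lambda\Phi .
\end{equation}
In particular $\kappa(\hat h)^p\le40\Phi/\lambda$. Let $R_t=2^t\Phi^{1/p}$ for $0\le t\le T$, where $T=O(\log\frac1\eps)$ is a fixed integer large enough that this bound implies $R_T\ge\kappa(\hat h)+\kappa(h^*)$.

Apply Lemma~\ref{lem:concen} to $r/R_t$. Since $\normp r\le R_t$, homogeneity gives $\E\sup_{g\in R_t\cK}\Err(g)\le2\delta R_t^p$. These suprema are nonnegative, as $0\in\cK$. So, with probability at least $0.95$,
\[
\sup_{g\in R_t\cK}\Err(g)\le40(T+1)\delta R_t^p\le4^{-p}\lambda R_t^p\qquad\text{for all }t\le T,
\]
where the second inequality holds by the choice of $m$.

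Take the least $t$ with $R_t\ge\kappa(\hat h)+\kappa(h^*)$. Then $\hat h-h^*\in R_t\cK$ and $R_t^p\le4^p(\kappa(\hat h)^p+\Phi)$. Therefore $\Err(\hat h-h^*)\le\lambda\kappa(\hat h)^p+\lambda\Phi$. Adding this to \eqref{eq:opt} cancels $\kappa(\hat h)$ and leaves $\normp{\hat h-b}^p-\normp r^p\le21\lambda\Phi$, which is \eqref{eq:suffices}.
\end{proof}

\subsection{Concentration Bounds}\label{sec:concen}

\subsubsection{Proof of Lemma~\ref{lem:concen}}

Let $\alpha=k/m$, and let $W\subseteq[m]$ contain each index independently with probability $\alpha$. The sample enters our estimates only through
\[
Z=1+\frac1\alpha\E_W\sup_{z\in B}\normp{(Sz)_W}^p .
\]
By Jensen's inequality, $\sup_{z\in B}\normp{Sz}^p\le Z$. We rely on three lemmata. The first is a routine consequence of Lemma~\ref{lem:SE}, proved in Appendix~\ref{sec:omitted}. The other two hold for every fixed sample and are proved below.

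\begin{lemma}\label{lem:Z}
$\E Z\lesssim1$.
\end{lemma}

\begin{lemma}\label{lem:multiplier}
For every $c\in\R^m$, we have $\E_\xi\sup_{g\in S\cK}\sum_j\xi_jc_jg_j\lesssim\Delta\sqrt{\log m}\;Z^{1/p}\norm c_{p'}$.
\end{lemma}

\begin{lemma}\label{lem:power}
Let $\psi(t)=\sgn(t)|t|^p$. Then $\E_\xi\sup_{g\in S\cK}\sum_j\xi_j\psi(g_j)\lesssim\Delta Z\log^3m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:concen}]
Let $v=Sr$. By symmetrization,
\[
\E\sup_{g\in\cK}\Err(g)\le2\E_S\E_\xi\sup_{g\in S\cK}\sum_j\xi_j\big(|g_j-v_j|^p-|v_j|^p\big).
\]
The derivative of $t\mapsto|t-v_j|^p$ is at most $p2^{p-1}(|v_j|^{p-1}+|t|^{p-1})$ in absolute value, where $0^0=1$. Its increments are thus dominated by those of the increasing function $p2^{p-1}(|v_j|^{p-1}t+\psi(t))$. Apply Lemma~\ref{lem:contraction}, then Lemma~\ref{lem:multiplier} with $c_j=|v_j|^{p-1}$, and Lemma~\ref{lem:power}. The inner expectation is
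\[
\lesssim\Delta\log^3m\cdot\big(Z^{1/p}\normp v^{p-1}+Z\big).
\]
Since $\E\normp v^p=\normp r^p$, H\"older's inequality and Lemma~\ref{lem:Z} complete the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:multiplier}}

Normalize $\norm c_{p'}=1$. Note that $\diag(c)S$ is a selection matrix. By \eqref{eq:sup} and (C1), applied to single rows of $S$,
\begin{equation}\label{eq:entry}
|g_j|^p\le M/m\le\alpha\qquad\text{for all }g\in S\cK\text{ and }j\in[m].
\end{equation}

\paragraph{Case of $p\ge2$}
Write $c=c'+c''$, where $c'$ keeps the entries of absolute value greater than $\Gamma^{-1/p'}$. Then $\norm{c'}_1\le\Gamma^{1/p}$ and, as $p'\le2$, also $\sqrt\Gamma\norm{c''}_2\le\Gamma^{1/p}$. By \eqref{eq:entry}, $c'$ contributes at most $\Gamma^{1/p}(M/m)^{1/p}=\Delta$. By (C2) and \eqref{eq:lewis}, $c''$ contributes at most
\[
\sqrt\Gamma\,m^{-1/p}\,\E\norm[\Big]{\sum_j\gamma_jc''_ju_{i_j}}_2\le\sqrt\Gamma\,m^{-1/p}\sqrt d\,\norm{c''}_2\le\Delta .
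\]

\paragraph{Case of $p<2$}
By (C2), it suffices to show that $\Gau(\diag(c)SB)\lesssim Z^{1/p}\sqrt{(d\log m)/m}$. Lemma~\ref{lem:SE} and the matrix Chernoff bound show that some $k$ indices have an empirical distribution $\mu_0$ with
\[
\int u_iu_i^\top\,d\mu_0(i)\succeq\tfrac12I\qquad\text{and}\qquad\int|\tilde z_i|^p\,d\mu_0(i)\le2^p\quad\text{for all }z\in B.
\]
Let $\bar\mu$ be the sum of $\mu_0$ and the empirical distribution of $i_1,\dots,i_m$. It has at most $2m$ atoms, and $\norm{\tilde z}_{L_p(\bar\mu)}^p\le2^p+Z\lesssim Z$ for $z\in B$. Put $H=\int u_iu_i^\top d\bar\mu(i)$ and $K(i,i')=u_i^\top H^{-1}u_{i'}$. Then
\[
\tilde z_i=\int K(i,i')\tilde z_{i'}\,d\bar\mu(i')\qquad\text{and}\qquad\int K(i,i')^2\,d\bar\mu(i')=K(i,i)\le2d .
\]
With $Y(i)=\sum_j\gamma_jc_jK(i_j,i)$, the first identity gives
\begin{equation}\label{eq:dual}
\sum_j\gamma_jc_j(Sz)_j=m^{-1/p}\int Y(i)\tilde z_i\,d\bar\mu(i)\lesssim m^{-1/p}Z^{1/p}\norm Y_{L_{p'}(\bar\mu)} .
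\end{equation}
The variable $Y(i)$ is Gaussian with variance $s(i)^2=\sum_jc_j^2K(i_j,i)^2$. Bounding the maximum of $|Y(i)|/s(i)$ over the atoms with $s(i)>0$ yields $\E\norm Y_{L_{p'}(\bar\mu)}\lesssim\sqrt{\log m}\,\norm s_{L_{p'}(\bar\mu)}$.

The second identity implies $\sum_jK(i_j,i)^2\le2md$. For $p>1$, H\"older's inequality then gives
\[
\int s^{p'}d\bar\mu\le(2md)^{\frac{p'}2-1}\sum_j|c_j|^{p'}\int K(i_j,i)^2\,d\bar\mu(i)\le\frac{(2md)^{p'/2}}m .
\]
So $\norm s_{L_{p'}(\bar\mu)}\le\sqrt{2md}\,m^{-1/p'}$, and for $p=1$ this bound is immediate. Substituting into \eqref{eq:dual} proves the claim. \qed

\subsubsection{Containers}

\begin{lemma}\label{lem:container}
Let $\cI$ be a nonempty family of subsets of $[m]$ that is closed under taking subsets, and let $\ell\ge1$ be an integer. Let $W$ contain each element of $[m]$ independently with probability $\alpha$. Suppose that $W$ contains a member of $\cI$ of size $\ell$ with probability less than $1/2$. Then there are at most $(m+1)^\ell$ sets, each of size at most $4\ell/\alpha$, such that every member of $\cI$ is contained in one of them.
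\end{lemma}

\begin{proof}
Let $q=\lceil2\ell/\alpha\rceil$. Put $\cI_0=\cI$, and let $\cI_{t+1}$ consist of those $T\in\cI$ for which at least $q$ elements $j\notin T$ satisfy $T\cup\{j\}\in\cI_t$. These families decrease and are eventually empty. The \emph{rank} of $T\in\cI$ is the largest $t$ with $T\in\cI_t$.

We claim that $\emptyset$ has rank less than $\ell$. Suppose not. We reveal $W$ one element at a time and maintain a set $T\subseteq W$ with $T\in\cI_{\ell-|T|}$, starting from $T=\emptyset$. As long as $|T|<\ell$ and fewer than $q$ elements have been revealed, some unrevealed $j$ has $T\cup\{j\}\in\cI_{\ell-|T|-1}$. We reveal it, and add it to $T$ if $j\in W$. The trials succeed independently with probability $\alpha$. The expected waiting time for $\ell$ successes is $\ell/\alpha$, so $q$ trials are enough with probability at least $1/2$. This contradicts the assumption.

For $T\in\cI$ of rank $t$ and size less than $\ell$, define
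\[
X(T)=T\cup\{j\notin T:T\cup\{j\}\in\cI_t\}.
\]
Since $T\notin\cI_{t+1}$, we have $|X(T)|\le\ell+q\le4\ell/\alpha$. Given $I\in\cI$, start with $T=\emptyset$ and, while $I\not\subseteq X(T)$, add to $T$ an element of $I\setminus X(T)$. The set $T$ stays inside $I$, hence in $\cI$, and its rank drops at every step. So the process stops with $|T|<\ell$ and $I\subseteq X(T)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:power}}

Let $\clip_\tau$ be the projection of $\R$ onto $[-\tau,\tau]$, and let $\tau_0=m^{-1/p}$. We have
\[
\psi=\psi\circ\clip_{\tau_0}+\sum_{\tau\in\{\tau_0,2\tau_0,4\tau_0,\dots\}}\psi_\tau,\qquad\text{where }\psi_\tau=\psi\circ\clip_{2\tau}-\psi\circ\clip_\tau .
\]
The first term is $pm^{-1/p'}$-Lipschitz. By Lemma~\ref{lem:contraction} and Lemma~\ref{lem:multiplier} with $c=\mathbf 1$, it contributes $O(\Delta Z\sqrt{\log m})$.

The function $\psi_\tau$ vanishes on $[-\tau,\tau]$, is bounded by $(2\tau)^p$, and is $p(2\tau)^{p-1}$-Lipschitz. By \eqref{eq:entry}, only the $O(\log m)$ levels with $\tau^p\le\alpha$ matter. Fix one of them. Let $\cI$ consist of the sets $I\subseteq[m]$ for which some $g\in S\cK$ has $|g_j|>\tau$ for all $j\in I$, and let
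\[
\ell=\lceil3\alpha Z/\tau^p\rceil\le4\alpha Z/\tau^p .
\]
If $W$ contains a member of $\cI$ of size $\ell$, then (C1) gives $\sup_{z\in B}\normp{(Sz)_W}^p\ge\ell\tau^p\ge3\alpha Z$. By the definition of $Z$ and Markov's inequality, this has probability at most $1/3$. Lemma~\ref{lem:container} now provides at most $(m+1)^\ell$ containers $X$, with $|X|\le16Z/\tau^p$. The support of $\psi_\tau(g)$ belongs to $\cI$, so
\[
\sup_{g\in S\cK}\sum_{j}\xi_j\psi_\tau(g_j)\le\max_XV_X,\qquad\text{where }V_X=\sup_{g\in S\cK}\sum_{j\in X}\xi_j\psi_\tau(g_j).
\]
By Lemma~\ref{lem:contraction} and Lemma~\ref{lem:multiplier} with $c=\mathbf 1_X$,
\[
\E V_X\lesssim\tau^{p-1}\Delta\sqrt{\log m}\;Z^{1/p}(Z/\tau^p)^{1/p'}=\Delta Z\sqrt{\log m}.
\]
By the bounded differences inequality, $V_X-\E V_X$ is subgaussian with variance proxy $O(\tau^{2p}|X|)=O(\tau^pZ)$. Hence
\[
\E\max_X(V_X-\E V_X)\lesssim\sqrt{\tau^pZ\,\ell\log m}\lesssim Z\sqrt{\alpha\log m}\lesssim\Delta Z\log^2m .
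\]
The last step uses $\alpha\lesssim(M/m)\log^3m$ and $\sqrt{M/m}\le\Delta$. Summing over the levels proves the lemma. \qed

\subsection{Removing the Dependence on the Depth}\label{sec:depth}

In this section we prove Theorem~\ref{thm:relu}. For a bounded symmetric convex set $L\subseteq\R^m$, define ReLU networks over $L$ by the same rules as before, where the inputs are $tz$ with $z\in L$ and $t\ge0$, at cost $t$.

\begin{lemma}\label{lem:depthfree}
The set of outputs of ReLU networks over $L$ with path norm at most $1$ has Rademacher complexity at most $81(\Rad(L)\vee\rad(L))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
Let $\cK$ be the set of outputs of ReLU networks over $A$ with $\kappa\le1$. It is symmetric and convex, and satisfies (C1) by \eqref{eq:dominate}. In (C2) we may assume that $Q$ has nonnegative entries. Then $Q$ commutes with the ReLU, so $Q\cK$ consists of ReLU networks over $QB$ with path norm at most $1$. Lemma~\ref{lem:depthfree} gives (C2) with an absolute constant $\Gamma$, and Theorem~\ref{thm:general} applies.
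\end{proof}

We first treat networks in which no neuron is subtracted. Here $w$ records a weight and $\pi$ a penalty.

\begin{lemma}\label{lem:monotone}
Let $\cY\subseteq\R^m\times[0,\infty)$ contain $(0,0)$ and have bounded projection to $\R^m$, and let $\beta=\E\sup_{(y,\pi')\in\cY}[\inner\xi y-\pi']$. Consider the triples $(g,\pi,w)$ generated from $(0,0,0)$ by sums and by the steps
\[
(g,\pi,w)\mapsto\big((g+ty)_+,\ \pi+t\pi',\ w+t\big),\qquad t\ge0,\ (y,\pi')\in\cY .
\]
For every $w_0>0$, the triples with $w\le w_0$ satisfy $\E\sup[\inner\xi g-\pi]\le\beta w_0$.
\end{lemma}

\begin{proof}
Call $\E\sup[\inner\xi g-\pi]$ the \emph{width} of a set of pairs $(g,\pi)$. For $\theta\in[0,1]$ and $(y,\pi')\in\cY$, let
\[
F_\theta(g,\pi)=\big((\theta g+(1-\theta)y)_+,\ \theta\pi+(1-\theta)\pi'\big).
\]
For fixed $(y,\pi')$ we have $F_\theta\circ F_{\theta'}=F_{\theta\theta'}$ on pairs with $g\ge0$. Indeed, in a coordinate where the first ReLU has a nonnegative argument, both sides are the same expression. In any other coordinate $y_j<0$, and both sides vanish.

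Fix $\eta\in(0,1)$. Let $\cC_0=\{(0,0)\}$, and let $\cC_{l+1}$ be the convex hull of the images of $\cC_l$ under the maps $F_{1-\eta}$, over all $(y,\pi')\in\cY$. By Lemma~\ref{lem:contraction}, the width of $\cC_{l+1}$ is at most $\eta\beta$ plus $1-\eta$ times the width of $\cC_l$. So all these widths are at most $\beta$. The sets $\cC_l$ increase, since $\cC_0\subseteq\cC_1$. Their union $\cC^\eta$ is therefore convex, has width at most $\beta$, and is invariant under $F_\theta$ whenever $\theta$ is a power of $1-\eta$.

Let $\cC$ be the set of pairs whose distance to $\cC^\eta$ tends to $0$ as $\eta\to0$. It is convex and contains $(0,0)$. By continuity it is invariant under every $F_\theta$, and by Fatou's lemma it has width at most $\beta$. Induction shows that every triple satisfies $(g,\pi)\in w\cC$: use convexity for a sum, and $\theta=w/(w+t)$ for a step with $t>0$. Since $w\cC\subseteq w_0\cC$, the lemma follows.
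\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depthfree}]
Scale so that $\Rad(L)\vee\rad(L)\le1$. Define \emph{terms} as follows: $0$ is a term, sums of terms are terms, and $g=(P+tz-N)_+$ is a term when $P,N$ are terms, $z\in L$ and $t\ge0$. A term can be multiplied by a nonnegative scalar by scaling all its inputs.

Let $\rho$, $\sigma$ and $\nu$ be the total cost of the inputs of a term that lie below no minus sign, exactly one, and at least one, respectively. They are additive under sums, and for $g$ as above,
\[
\rho(g)=\rho(P)+t,\qquad\sigma(g)=\sigma(P)+\rho(N),\qquad\nu(g)=\nu(P)+\rho(N)+\nu(N).
\]
The path norm of a term is $\rho+\nu$. Since $0\le g\le P+t|z|$, induction gives $\norm g_2\le\rho(g)$.

Let $\cT_0=\{0\}$, and let $\cT_{l+1}$ be the set of terms generated by the above rules with every $N$ taken from $\cT_l$. These sets increase and exhaust all terms. We show by induction that
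\[
U_l:=\E\sup\{\inner\xi g-32\nu(g):g\in\cT_l,\ \rho(g)\le1\}\le8 .
\]
Clearly $U_0=0$. Assume that $U_l\le8$, and apply Lemma~\ref{lem:monotone} to
\[
\cY=\{(z-N/4,\ 8\nu(N)):z\in L,\ N\in\cT_l,\ \rho(N)\le1\},\qquad\text{for which }\beta\le1+U_l/4\le3 .
\]
Adding $tz-N$ and applying the ReLU is a step of weight $t'=t+4\rho(N)$ and penalty at most $32\nu(N)$. To see this, use the element of $\cY$ given by $tz/t'$ and $4N/t'$; if $t'=0$, the step does nothing. Hence each $g\in\cT_{l+1}$ occurs in a triple with $w=\rho(g)+4\sigma(g)$ and $\pi\le32(\nu(g)-\sigma(g))$. For $j\ge0$ let
\[
V_j=\sup\{\inner\xi g-32(\nu(g)-\sigma(g)):g\in\cT_{l+1},\ \rho(g)\le1,\ 4\sigma(g)\le2^j\}.
\]
Then $\E V_j\le3(1+2^j)$ by Lemma~\ref{lem:monotone}, and $\Var V_j\le2$ by \eqref{eq:var}.

Let $g\in\cT_{l+1}$ have $\rho(g)\le1$. If $4\sigma(g)\le1$, then $\inner\xi g-32\nu(g)\le V_0$. If $2^{j-1}<4\sigma(g)\le2^j$ with $j\ge1$, then $\inner\xi g-32\nu(g)\le V_j-4\cdot2^j$. A centered variable $X$ satisfies $\E(X-a)_+\le\Var(X)/(4a)$ for $a>0$. Therefore
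\[
U_{l+1}\le6+\E(V_0-\E V_0)_++\sum_{j\ge1}\E(V_j-\E V_j-2^j)_+\le6+\sqrt2+\tfrac12<8 .
\]

It follows that the terms of path norm at most $1$ have Rademacher complexity at most $8+32=40$. By induction on the three rules, every ReLU network can be written as $P+tz-N$ with the same total cost. This gives the bound $40+1+40$.
\end{proof}

\subsection{Unknown Activations}\label{sec:unknown}

We now prove Theorem~\ref{thm:lip}. Let $\zeta=n^{-1/p}$, and equip $\lip_1$ with the pseudometric
\[
\varrho(f,f')=\sup_{|t|\le1}\frac{|f(t)-f'(t)|}{|t|+\zeta}.
\]
The next lemma is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:process}
There is a centered Gaussian process $(Y_f)_{f\in\lip_1}$ with $\E(Y_f-Y_{f'})^2\ge\varrho(f,f')^2$ and $\E\sup_fY_f\lesssim\sqrt{\log2n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Append the all-one column to $A$ if it is not in the column space. This raises $d$ by at most one, changes no path norm, and ensures that $\zeta\mathbf 1\in B$. Let $\cK_0=B$ and $\cK_{l+1}=\conv\{f(h):f\in\lip_1,\ h\in\cK_l\}$. These sets are symmetric, convex and increasing. Since $t\mapsto f(at)/(La)$ lies in $\lip_1$ for $f\in\lip_L$ and $a>0$, every network $h$ of depth at most $D$ belongs to $\kappa(h)\cK_D$. Conversely, $\cK_D$ consists of networks with $\kappa\le1$, so it satisfies (C1).

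Fix a selection matrix $Q$ and let $R=\rad(QB)$. By \eqref{eq:dominate}, every $h\in\cK_l$ has $\norm h_\infty\le1$ and $\norm{Qh}_2\le R$. Also $\norm{Q\zeta\mathbf 1}_2\le R$. Hence, for $h,h'\in\cK_l$,
\begin{align*}
\norm{Q(f(h)-f'(h'))}_2^2&\le\big(\norm{Q(h-h')}_2+2R\varrho(f,f')\big)^2\\
&\le(1+\tfrac1D)\norm{Q(h-h')}_2^2+4(1+D)R^2\varrho(f,f')^2 .
\end{align*}
By the Sudakov--Fernique inequality, we may compare the process $\inner\gamma{Qf(h)}$ with the process $\sqrt{1+1/D}\,\inner\gamma{Qh}+2R\sqrt{1+D}\,Y_f$, where $Y$ is independent of $\gamma$. This gives
\[
\Gau(Q\cK_{l+1})\le\sqrt{1+1/D}\;\Gau(Q\cK_l)+CR\sqrt{D\log2n}.
\]
Iterating $D$ times and using $R\lesssim\Gau(QB)$, we obtain (C2) for $\cK_D$ with $\Gamma=O(D^3\log2n)$. The result follows from Theorem~\ref{thm:general}.
\end{proof}

\section{Lower Bound}

By Yao's principle, it is enough to consider deterministic algorithms that make at most $q$ queries and succeed with probability at least $4/5$ on a random $b$. The first two subsections prove Theorem~\ref{thm:lower} and the third proves Theorem~\ref{thm:logn}.

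\subsection{Case of $p\in[1,2]$}

Let $0\le r\le d/2$ be an integer, $J=2^r$ and $N=(d-r)J$. A \emph{cell} is a pair $(t,\omega)\in[d-r]\times\{0,1\}^r$. For each of the $N$ cells, $A$ has $n/N$ copies of the row $(e_t,\omega)\in\R^d$. We identify a function on the cells with the corresponding vector in $\R^n$, and write $\bar\kappa=n^{-1/p}\kappa$.

\begin{lemma}\label{lem:fit}
With probability at least $0.99$, a uniformly random $\sigma\in\{\pm1\}^N$ is the output of a ReLU network of depth at most $2$ with $\bar\kappa\lesssim(r+1)^2\sqrt{J\log2N}$. If $r=0$, one can take $\bar\kappa=1$.
\end{lemma}

\begin{proof}
Every function of $t$ and every affine function of $\omega$ is an input, with $\bar\kappa$ at most its largest absolute value. This settles $r=0$. Let $r\ge1$. For $I\subseteq[r]$, put $\omega_I=\sum_{i\in I}\omega_i$. The parity
\[
\chi_I=(-1)^{\omega_I}=1-2\omega_I+4\sum_{a=1}^{r-1}(-1)^{a-1}(\omega_I-a)_+
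\]
is a network with $\bar\kappa\le4r^2$. Expand $\sigma(t,\omega)=\sum_Iy_I(t)\chi_I(\omega)$. Each $y_I(t)$ is an average of $J$ independent signs. So, with probability at least $0.99$, all of them are bounded by $\theta=C\sqrt{\log(2N)/J}$. In this case
\[
y_I\chi_I=(\theta\chi_I+y_I)_++(-\theta\chi_I-y_I)_+-\theta .
\]
Summing over $I$ gives a network with $\bar\kappa\le11r^2J\theta$.
\end{proof}

Draw $\sigma$ uniformly. Given $\sigma$, let the labels be independent, with $b_i=\sigma_i$ with probability $\frac{1+\beta}2$ and $b_i=-\sigma_i$ otherwise. The prediction $t\sigma_i$, where $t\in[-1,1]$, has expected loss
\[
\phi(t)=\tfrac{1+\beta}2(1-t)^p+\tfrac{1-\beta}2(1+t)^p .
\]
This function is convex with $\phi(0)=1$ and $\phi'(0)=-p\beta$, so $\phi\ge1$ on $[-1,0]$. Let $s$ be its minimizer and $G=1-\phi(s)$. When $p=1$, we have $s=1$ and $G=\beta$. When $p>1$ and $\beta$ is small, Taylor expansion gives $s\asymp\beta$ and $G\asymp\beta^2$.

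For $p=1$, take $\beta=40\eps$ and $r=0$. For $p>1$, take $\beta=C\sqrt\eps$, and let $J$ be the largest power of two not exceeding $1\vee c/(\eps\log^5(d/\eps))$. The assumption on $d$ ensures that $r\le d/2$. In both cases $G\ge40\eps$, and
\begin{equation}\label{eq:count}
N/\beta^2\gtrsim d/(\eps^2\log^5(d/\eps)).
\end{equation}
By Lemma~\ref{lem:fit}, with probability at least $0.99$ the vector $s\sigma$ is a network with $\kappa^p\le n$.

We may assume that $q\le N/\beta^2$, that $n$ is as large as we like in terms of $N$ and $\eps$, and that $\hat h\in[-1,1]^n$, since clipping only reduces the loss. Given $\sigma$ and the answers to the queries, the unread labels are independent and keep their distribution. By Hoeffding's inequality, each of the following holds with probability at least $0.99$:
\[
\normp{s\sigma-b}^p\le n(1-G+\eps/2),\qquad\normp{\hat h-b}^p\ge\sum_i\phi(\sigma_i\hat h_i)-\eps n .
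\]
Together with \eqref{eq:goal} for $h=s\sigma$, they give $\frac1n\sum_i\phi(\sigma_i\hat h_i)\le1-G+4\eps$. Call row $i$ \emph{wrong} if $\sigma_i\hat h_i\le0$. With probability at least $3/4$, the fraction of wrong rows is thus at most $4\eps/G\le0.1$. Its expectation is at most $0.35$.

We finish with Assouad's argument. Let $q_e$ be the expected number of queries to cell $e$. Flipping $\sigma_e$ changes the law of the transcript by a Kullback--Leibler divergence of at most $4\beta^2q_e$, on average over $\sigma$. By Pinsker's inequality, each row of the cell is wrong with probability at least $\frac12(1-\sqrt{2\beta^2q_e})$. Averaging over the cells and using concavity,
\[
0.35\ge\tfrac12\big(1-\sqrt{2\beta^2q/N}\big).
\]
Hence $q\gtrsim N/\beta^2$, and \eqref{eq:count} completes the proof. \qed

\subsection{Case of $p>2$}

\begin{lemma}\label{lem:spike}
If $N\ge2$ and $d\ge C\log N$, there are $A_0\in\R^{N\times d}$ and $x_1,\dots,x_N\in\R^d$ such that $(A_0x_j)_+=e_j$ and $\normp{A_0x_j}^p\le1+N(C\log N/d)^{p/2}$.
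\end{lemma}

\begin{proof}
Choose random unit vectors $v_1,\dots,v_N\in\R^{d-1}$. With positive probability, all their inner products are at most $\tau=O(\sqrt{\log N/d})\le\frac12$ in absolute value. Let $A_0$ have rows $(v_i,1)$, and let $x_j=(v_j,-\tau)/(1-\tau)$. The $j$-th entry of $A_0x_j$ equals $1$, and the others lie in $[-4\tau,0]$.
\end{proof}

Take $A=A_0$ with $N=\lfloor c\,\eps^{-p}(d/\log(d/\eps))^{p/2}\rfloor$, so that $\normp{Ax_j}\le1/(3\eps)$. Let $b=\pm e_j$, with the index and the sign uniformly random. The network $h=\pm3\eps(Ax_j)_+=3\eps b$ has $\kappa(h)\le1$. So \eqref{eq:goal} implies
\[
\normp{\hat h-b}^p\le(1+\eps)(1-3\eps)+\eps<1,
\]
and $\hat h_j$ must have the sign of $b_j$. The algorithm sees only zeros until it reads entry $j$, which it does with probability at most $q/N$. If it does not, its output is independent of the sign. Therefore $\frac45\le\frac12+\frac q{2N}$, that is, $q\ge3N/5$. \qed

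\subsection{Dependence on $n$}

Choose $A_0\in\R^{N\times d}$ and $x_j$ with $(A_0x_j)_+=e_j$ and $\normp{A_0x_j}^p\le2$. The identity matrix gives $N=d$. For $p>2$ and large $d$, Lemma~\ref{lem:spike} gives $N\asymp(d/\log2d)^{p/2}$.

Let $a=\lceil2^p\rceil$, $K=\lfloor\log_a(n/N)\rfloor\gtrsim\log n$ and $s_l=a^{-l/p}$. Form $A$ from $a^l$ copies of $s_lA_0$ for each $l=0,\dots,K-1$, and pad it with zero rows. \emph{Cell} $(j,l)$ consists of the $a^l$ copies of the $j$-th row of $s_lA_0$.

Draw $j\in[N]$ and $\sigma\in\{\pm1\}^K$ uniformly. Let $f$ vanish on $(-\infty,0]$, satisfy $f(s_l)=\sigma_ls_l/3$, be linear in between, and be constant on $[1,\infty)$. Since $s_{l+1}\le s_l/2$, we have $f\in\lip_1$. Put $b=f(Ax_j)$. This vector is supported on the cells $(j,l)$ and has $\ell_p$-norm $1/3$ on each. As $\normp{Ax_j}^p\le2K$, the guarantee \eqref{eq:goal} requires $\normp{\hat h-b}^p\le2\eps K$.

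Condition on $j$ and the transcript, and suppose that at least $K/2$ of the cells $(j,l)$ were not queried. Their signs are still independent and uniform. On each such cell, at least one of the two signs makes the error of $\hat h$ at least $1/3$ in the $\ell_p$-norm. So, with probability at least $1/2$, we have $\normp{\hat h-b}^p\ge3^{-p}K/4>2\eps K$, and the algorithm fails.

An algorithm with $q\le K/2$ always leaves that many cells unqueried. A non-adaptive algorithm with $q\le NK/4$ does so with probability at least $1/2$ over $j$, by Markov's inequality. Both fail with probability at least $1/4>1/5$. This proves Theorem~\ref{thm:logn}. \qed

\section{Conclusion}

We have shown that ReLU networks of any size can be fitted, up to a factor $1+\eps$ and an additive path-norm term, from $\tilde O(d^{1\vee\frac p2}/\eps^{2\vee p})$ labels. This equals the cost of a single neuron, and no algorithm does substantially better once $d\gtrsim\log(d/\eps)$. Unknown activations bring in a factor $\log n$, which is necessary for non-adaptive algorithms. We have not tried to optimize the factor $D^3$ in Theorem~\ref{thm:lip}, and our results do not address the time needed to solve the sampled problem.

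\begin{thebibliography}{99}\small
\bibitem{BMS15} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 2015.
\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BLM89} J. Bourgain, J. Lindenstrauss and V. Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.}, 1989.
\bibitem{CS24} M. Campos and W. Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617.
\bibitem{CP19} X. Chen and E. Price. Active regression via linear-sample sparsification. \emph{COLT}, 2019.
\bibitem{CP15} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015. arXiv:1412.0588.
\bibitem{DKKTZ24} I. Diakonikolas, D. M. Kane, V. Kontonis, C. Tzamos and N. Zarifis. Agnostically learning multi-index models with queries. arXiv:2312.16616.
\bibitem{GMH23} A. Gajjar, C. Musco and C. Hegde. Active learning for single neuron models with Lipschitz non-linearities. \emph{AISTATS}, 2023.
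\bibitem{GTX24} A. Gajjar, W. M. Tai, X. Xu, C. Hegde, Y. Li and C. Musco. Agnostic active learning of single index models with linear sample complexity. \emph{COLT}, 2024. arXiv:2405.09312.
\bibitem{GRS18} N. Golowich, A. Rakhlin and O. Shamir. Size-independent sample complexity of neural networks. \emph{COLT}, 2018.
\bibitem{HLST24} S.-J. Huang, Y. Li, Y. Sun and Y.-P. Tang. One-shot active learning based on Lewis weight sampling for multiple deep models. \emph{ICLR}, 2024.
\bibitem{ILTW26} C. W. In, Y. Li, W. M. Tai and X. Wu. Active regression for single-index models with unknown link functions. arXiv:2608.01287.
\bibitem{LT25} Y. Li and W. M. Tai. Near-optimal active regression of single-index models. \emph{ICLR}, 2025. arXiv:2502.18213.
\bibitem{Lit88} N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 1988.
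\bibitem{Mau16} A. Maurer. A chain rule for the expected suprema of Gaussian processes. \emph{Theoret. Comput. Sci.}, 2016.
\bibitem{MZ03} R. Meir and T. Zhang. Generalization error bounds for Bayesian mixture algorithms. \emph{JMLR}, 2003.
\bibitem{MMWY22} C. Musco, C. Musco, D. P. Woodruff and T. Yasuda. Active linear regression for $\ell_p$ norms and beyond. \emph{FOCS}, 2022.
\bibitem{NTS15} B. Neyshabur, R. Tomioka and N. Srebro. Norm-based capacity control in neural networks. \emph{COLT}, 2015.
\bibitem{PPP21} A. Parulekar, A. Parulekar and E. Price. L1 regression with Lewis weights subsampling. \emph{RANDOM}, 2021.
\bibitem{ST15} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 2015.
\bibitem{Sel24} M. Sellke. On size-independent sample complexity of ReLU networks. arXiv:2306.01992.
\bibitem{SST10} N. Srebro, K. Sridharan and A. Tewari. Smoothness, low noise and fast rates. \emph{NIPS}, 2010.
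\bibitem{Tal90} M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.}, 1990.
\bibitem{Tal95} M. Talagrand. Embedding subspaces of $L_p$ in $\ell_p^N$. \emph{Geometric Aspects of Functional Analysis}, 1995.
\bibitem{Yas24} T. Yasuda. \emph{Algorithms for Matrix Approximation: Sketching, Sampling, and Sparse Optimization}. PhD thesis, Carnegie Mellon University, 2024.
\end{thebibliography}

\appendix
\section{Omitted Proofs in Section~\ref{sec:upper}}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $i_1,i_2,\dots$ be independent draws from $\mu$, and put $F(I)=\sup_{z\in B}\sum_{j\in I}|\tilde z_{i_j}|^p$. This set function is monotone and subadditive. Cut the sequence into consecutive segments, ending each as soon as its value exceeds $2^pk$. By \eqref{eq:sup} and $M\le k$, every segment has value at most $(2^p+1)k$.

By Lemma~\ref{lem:SE}, each new segment is longer than $k$ with probability at least $1/2$, whatever came before. So at most two segments meet $[k]$ in expectation, and $\E F([k])\le2(2^p+1)k$. Splitting $W$ into groups of size at most $k$,
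\[
\E Z=1+\frac1k\E F(W)\le1+\frac1k\,\E\big\lceil|W|/k\big\rceil\cdot\E F([k])\le1+4(2^p+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
Let $0<\eta\le\frac12$ and $t_a=\zeta((1+\eta)^a-1)$ for $a\ge0$, so that $t_{a+1}-t_a=\eta(t_a+\zeta)$. Then $O(\eta^{-1}\log2n)$ of the intervals $[t_a,t_{a+1}]$ cover $[0,1]$.

Given $f\in\lip_1$, define $\bar f$ by $\bar f(0)=0$, with slope $-1$ on $[t_a,t_{a+1}]$ if $\bar f(t_a)\ge f(t_a)$ and slope $1$ otherwise. On this interval $\bar f-f$ moves monotonically towards zero, and possibly past it, by at most $2(t_{a+1}-t_a)$. The intervals grow with $a$, so induction gives $|\bar f(t)-f(t)|\le2\eta(t+\zeta)$. Treat $[-1,0]$ in the same way. Counting the slope patterns, we see that for every $l\ge0$ there is a $2^{-l}$-net $\mathcal N_l$ of $(\lip_1,\varrho)$ with $\log|\mathcal N_l|\lesssim2^l\log2n$.

Let $f_l\in\mathcal N_l$ be a nearest point to $f$, and set $Y_f=3\sum_{l\ge0}2^{-l}\gamma_{l,f_l}$, where the $\gamma_{l,\cdot}$ are independent standard Gaussians. Then
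\[
\E\sup_fY_f\lesssim\sum_l2^{-l}\sqrt{2^l\log2n}\lesssim\sqrt{\log2n}.
\]
We always have $\varrho\le2$. If $\varrho(f,f')>0$, choose $l$ with $2^{1-l}<\varrho(f,f')\le2^{2-l}$. Then $f_l\ne f'_l$, and so $\E(Y_f-Y_{f'})^2\ge18\cdot4^{-l}\ge\varrho(f,f')^2$.
\end{proof}

\end{document}
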